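\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Minnaert resonances for bubbles with arbitrary boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a variational method we prove Minnaert's formulas for the frequency and the damping of a bubble that occupies an arbitrary bounded domain of $\R^3$. The boundary needs no regularity, and the ratio of the wave speeds may degenerate. We identify the leading term of the error and give a necessary and sufficient condition for the remainder $O(\delta^{3/2})$ known for regular bubbles, where $\delta$ is the density contrast. This remainder holds for all bubbles of class $C^{0,s}$ if and only if $s>2/3$. For $s<2/3$ it is $O(\delta^{1/(2-2s)})$, and the exponent is optimal. For general bubbles the convergence can be arbitrarily slow.
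\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35B34, 35C20, 31B15.}

\section{Introduction}

The aim of this work is to determine for which bubbles Minnaert's formula is true, and with what accuracy. A gas bubble in a liquid resonates at a wavelength far larger than its size \cite{minnaert}, and its shape enters through the electrostatic capacity \cite{strasberg}. Ammari, Fitzpatrick, Gontier, Lee and Zhang \cite[Theorem 2.1]{source} proved that a bubble $D$ with $C^{1,s}$ boundary has two resonances
\begin{equation}\label{classical}
\omega_\pm=\pm\omega_M-i\gamma_M+O(\delta^{3/2}),\qquad
\omega_M=\sqrt{\frac{\Cp(D)\,\delta}{\tau^2v^2\Vol(D)}},\quad
\gamma_M=\frac{\Cp(D)^2\,\delta}{8\pi\tau^2v\Vol(D)}.
\end{equation}
Here $\delta\to0$ is the density contrast, $1/v$ is the speed of sound in the liquid, and $\tau$ is the fixed ratio of the two speeds.

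This result has since been refined in several ways. Feppon and Ammari \cite{FA} obtained convergent expansions in $\delta^{1/2}$, also for systems of bubbles; see \cite{ADH} for a survey of such systems. The relation to the resolvent was studied in \cite{MPS,LS1}. Li and Sini \cite{LS2} found the higher resonances for $C^{1,1}$ boundaries, and Mantile and Posilicano \cite{MP} gave analytic expansions in four scaling regimes for $C^{1,s}$ boundaries. All these works use layer potentials on a boundary that is at least Lipschitz. To our knowledge, it was not known whether the formula itself needs any regularity.

In this paper we show that its leading terms need none: for every bounded domain,
\[
\operatorname{Re}\omega_\pm=\pm\omega_M(1+o(1)),\qquad \operatorname{Im}\omega_\pm=-\gamma_M(1+o(1)).
\]
This holds throughout the high-contrast subwavelength regime $\delta\to0$, $\delta/\tau^2\to0$. The remainder, on the other hand, does depend on the boundary. We express it through one electrostatic quantity and deduce that \eqref{classical} holds exactly when the equilibrium measure of $D$ satisfies a trace inequality. We then decide this question in every H\"older class. Formula \eqref{classical} is true for $C^{0,s}$ bubbles when $s>2/3$, and it can fail for each $s\le2/3$, the endpoint included. When $s<1/2$ the error can be much larger than the width of the resonance.

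The rest of the paper is arranged as follows. Section \ref{sec2} treats an arbitrary bubble and gives the criterion for \eqref{classical}. Section \ref{sec3} estimates the remainder for H\"older boundaries. Section \ref{sec4} contains three examples which show that the results are sharp, and Section \ref{sec5} concludes. Appendix \ref{appA} expands the Dirichlet-to-Neumann map of a ball, and Appendix \ref{appB} contains the potential theory that we use.

\section{The Minnaert resonance of an arbitrary bubble}\label{sec2}

Let $D\subset\R^3$ be a bounded domain, that is, a nonempty bounded connected open set. In this section we choose units so that $\overline D$ lies in the unit ball $B$. The density and bulk modulus are $\rho_b,\kappa_b$ in $D$ and $\rho,\kappa$ in $\R^3\setminus D$. As in \cite{source}, put
\[
v=\sqrt{\rho/\kappa},\qquad k=\omega v,\qquad \delta=\rho_b/\rho\in(0,1],\qquad \tau=\sqrt{\rho_b\kappa/(\rho\kappa_b)}.
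\]
Let $a=\delta^{-1}$ in $D$ and $a=1$ elsewhere. We call $\omega\ne0$, and also $k=\omega v$, a \emph{resonance} if
\begin{equation}\label{pde}
\nabla\cdot(a\nabla u)+k^2\big(\chi_{\R^3\setminus D}+\tau^2\delta^{-1}\chi_D\big)u=0\quad\text{in }\R^3
\end{equation}
has a nonzero weak solution $u\in H^1_{\rm loc}(\R^3)$ which, outside $B$, is a series of outgoing waves $h_n^{(1)}(k|x|)Y_n^m(x/|x|)$. For regular boundaries, \eqref{pde} is the transmission problem of \cite{source}.

Let $H$ be the completion of the real space $C_c^\infty(\R^3)$ for the inner product $(u,w)=\int\nabla u\cdot\nabla w$, with norm $\|\cdot\|$. We write
\[
a_\delta(u,w)=\int_{\R^3}a\nabla u\cdot\nabla w,\quad a_\delta(u)=a_\delta(u,u),\quad
N(u)=\int_D|\nabla u|^2,\quad \av u=\frac1{\Vol(D)}\int_Du.
\]
The capacitary potential $V=V_D$ is the element of least norm among those equal to $1$ a.e.\ in $D$, and $\Cp(D)=\|V\|^2$. For regular $D$ this is the capacity in \eqref{classical}. By minimality,
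\begin{equation}\label{orth}
(V,w)=0\quad\text{whenever }w=0\text{ in }D.
\end{equation}
We introduce
\begin{gather*}
E(\delta)=\Cp(D)-\min_{\av u=1}a_\delta(u),\qquad
\sigma(\delta)=\sup_{\av w=0}\frac{\int_Dw^2}{a_\delta(w)},\\
\ell(w)=(V,w)-\Cp(D)\av w,\qquad T(D)=\sup_{w\in H}\big(2\ell(w)-N(w)\big).
\end{gather*}
Thus $E(\delta)$ is the capacity that is lost because the contrast is finite. If $\mu=-\Delta V$ is the equilibrium measure, then $T(D)$ is the best constant, possibly infinite, in the trace inequality
\begin{equation}\label{trace}
\Big|\int_{\p D}(w-\av w)\,d\mu\Big|^2\le T(D)\int_D|\nabla w|^2,\qquad w\in C_c^\infty(\R^3).
\end{equation}
Constants may depend on $D$ unless they are called absolute.

\begin{lem}\label{lemE}
For every bounded domain the following hold.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{Emax}
E(\delta)=\max_{\av w=0}\big(2(V,w)-a_\delta(w)\big)=\max_{\av w=0}\frac{(V,w)^2}{a_\delta(w)},
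\end{equation}
and $\ell(w)^2\le CE(\delta)a_\delta(w)$ for all $w\in H$.
\item[(ii)] $E(\delta)\to0$ and $\sigma(\delta)\to0$ as $\delta\to0$.
\item[(iii)] $E(\delta)/\delta$ increases to $T(D)\in(0,\infty]$ as $\delta$ decreases to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\nabla V=0$ in $D$, we have $a_\delta(V,w)=(V,w)$. Substituting $u=V-w$ and then optimizing over multiples of $w$ gives \eqref{Emax}. For any $w$, the function $\tilde w=w-\av wV$ has mean zero, and
\[
(V,\tilde w)=\ell(w),\qquad N(\tilde w)=N(w),\qquad a_\delta(\tilde w)\le Ca_\delta(w).
\]
This gives the second claim.

(ii) Let $\delta_j\to0$, $\av{w_j}=0$ and $a_{\delta_j}(w_j)=1$. A subsequence converges weakly in $H$ and strongly in $L^2(B)$ to some $w$. Since $N(w_j)\le\delta_j$ and $D$ is connected, $w$ is constant in $D$. Its mean is zero, so it vanishes in $D$. Hence $\int_Dw_j^2\to0$, and $(V,w_j)\to0$ by \eqref{orth}.

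(iii) Replacing $w$ by $\delta w$ in \eqref{Emax} gives
\[
\frac{E(\delta)}\delta=\max_{\av w=0}\Big(2\ell(w)-N(w)-\delta\int_{\R^3\setminus D}|\nabla w|^2\Big).
\]
This increases to $T(D)$, because passing from $w$ to $\tilde w$ changes neither $\ell$ nor $N$. Finally, $\ell(w)=-\Cp(D)\av w$ on $C_c^\infty(D)$, so $\ell\ne0$ and $T(D)>0$.
\end{proof}

We first study the problem for an incompressible liquid,
\[
a_\delta(u,w)=\lambda\int_Duw\quad\text{for all }w\in H.
\]
The restriction $H\to L^2(D)$ is compact for every $D$. So this problem has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, which depend on $\delta$ but not on $\tau$. Let $\phi$ be a first eigenfunction with $a_\delta(\phi)=1$ and $\av\phi\ge0$, and put
\[
b=\frac1{4\pi}\Big(\lambda_1\int_D\phi\Big)^2.
\]

\begin{lem}\label{lemstatic}
As $\delta\to0$, we have $\lambda_2\to\infty$, $\phi\to V/\sqrt{\Cp(D)}$ in $H$, and
\[
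\lambda_1\Vol(D)=\Cp(D)-(1+o(1))E(\delta),\qquad 4\pi b=\Cp(D)-(1+o(1))E(\delta).
\]
\end{lem}

\begin{proof}
The min-max principle gives $\lambda_1\le\Cp(D)/\Vol(D)$ and $\lambda_2\ge1/\sigma\to\infty$. For small $\delta$ we have $\lambda_1\sigma<1$, so $\av\phi\ne0$. Put $\psi=\phi/\av\phi$.

Let $w_\delta$ attain the first maximum in \eqref{Emax}. Then $a_\delta(w_\delta)=E$, and $V-w_\delta$ is $a_\delta$-orthogonal to all functions of mean zero. Write $\psi=V-w_\delta+z$, so that $\av z=0$. Testing the eigenvalue equation with $z$ gives
\[
a_\delta(z)=\lambda_1\int_D(z-w_\delta)z\le\lambda_1\sigma\Big(a_\delta(z)+\sqrt{Ea_\delta(z)}\Big).
\]
Hence $a_\delta(z)=O(\sigma^2E)$. It follows that $\psi\to V$ in $H$ and that
\[
a_\delta(\psi)=\Cp(D)-E+O(\sigma^2E),\qquad \int_D\psi^2=\Vol(D)+O(\sigma E).
\]
We conclude from $\lambda_1=a_\delta(\psi)/\int_D\psi^2$ and $4\pi b=\lambda_1^2\Vol(D)^2/a_\delta(\psi)$.
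\end{proof}

We next compare the resonances with these eigenvalues. A variational reduction by means of a Dirichlet-to-Neumann map was used for regular bubbles in \cite{FA2}. We place the map on $\p B$ and do not expand in $\delta$, so that the constants do not depend on $D$. Put $k_j=\sqrt{\delta\lambda_j}/\tau$ and
\[
I(D)=\lim_{R\to\infty}\Big(\int_{\{|x|<R\}\setminus D}V^2-\frac{\Cp(D)^2R}{4\pi}\Big),\qquad
\alpha(D)=\frac{5\Cp(D)^2}{128\pi^2}+\frac{I(D)}{2\Cp(D)}.
\]

\begin{lem}\label{lemred}
There are absolute constants $c_0,C>0$ with the following property. If $\lambda_2\ge8\lambda_1$ and $k_1\le c_0/2$, then the disk $|k|<r:=\min(c_0,k_2/\sqrt2)$ contains exactly two resonances, $k_+$ and $-\overline{k_+}$, and
\begin{equation}\label{kexp}
\Big|k_+-k_1+\frac i2bk_1^2+\alpha_\delta k_1^3\Big|\le Ck_1^4.
\end{equation}
The number $\alpha_\delta$ is real, does not depend on $\tau$, and satisfies $|\alpha_\delta|\le C$. Moreover, $\alpha_\delta\to\alpha(D)$ as $\delta\to0$.
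\end{lem}

\begin{proof}
Step 1. Let $X$ be the complexification of the space of functions in $H$ that are harmonic outside $\overline B$, with the Hermitian product $a_\delta$. Restriction identifies $X$ with $H^1(B)$. If $u_n^m$ are the coefficients of $u|_{\p B}$ in orthonormal spherical harmonics, then
\[
a_\delta(u,w)=\int_Ba\nabla u\cdot\nabla\bar w+\sum_{n,m}(n+1)u_n^m\overline{w_n^m}.
\]
The function $u_0=(4\pi)^{-1/2}\min(1,1/|x|)$ is a unit vector of $X$, and $a_\delta(u,u_0)=u_0^0$. The eigenvalue equation gives $a_\delta(\phi,u_0)^2=b$, so $b\le1$. Let $\Pi$ be the orthogonal projection onto $u_0$. With $r_n$ as in Lemma \ref{lemDtN}, define operators on $X$ by
\[
a_\delta(\mathcal Mu,w)=\int_Du\bar w,\qquad
a_\delta(\mathcal Q(k)u,w)=\int_{B\setminus D}u\bar w+\sum_{n\ge1,\,m}\frac{r_n(k)}{k^2}u_n^m\overline{w_n^m}.
\]
Since $a\ge1$, the holomorphic family $\mathcal Q(k)$ is bounded by an absolute constant for $|k|<1/2$, and $\mathcal Q(0)$ is self-adjoint. The weak form of \eqref{pde} in $B$, together with Lemma \ref{lemDtN}, shows that a nonzero $k$ in this disk is a resonance if and only if
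\[
\mathcal P(k)=Id-k^2\tau^2\delta^{-1}\mathcal M-k\mathcal W(k),\qquad \mathcal W(k)=i\Pi+k\mathcal Q(k),
\]
has a nontrivial kernel.

Step 2. Let $P$ be the orthogonal projection onto $\phi^\perp$, and let $\mathcal R(k)=P\mathcal P(k)|_{\phi^\perp}$. The operator $\mathcal M$ preserves $\phi^\perp$ and has norm $1/\lambda_2$ there. If $c_0$ is small and $|k|\le r$, then $\mathcal R(k)$ differs from the identity by at most $1/2+Cc_0\le3/4$ in norm. Taking the Schur complement, we find that the resonances in this disk are the roots of
\begin{equation}\label{scalar}
1-k^2/k_1^2=ibk+k^2F(k),
\end{equation}
where
\[
F(k)=a_\delta(\mathcal Q(k)\phi,\phi)+a_\delta\big(\mathcal W(k)\mathcal R(k)^{-1}P\mathcal W(k)\phi,\phi\big).
\]
The function $F$ is holomorphic and bounded by an absolute constant. For small $c_0$, the right side of \eqref{scalar} has modulus at most $1/2$. Since $r\ge2k_1$, the left side has modulus at least $3/4$ on the circles $|k|=r$ and $|k\mp k_1|=k_1/2$. By Rouch\'e's theorem there are exactly two roots, one inside each small circle. Complex conjugation of \eqref{pde} shows that they have the form $k_+$ and $-\overline{k_+}$. Equation \eqref{scalar} also gives $k_+=k_1+O(k_1^2)$.

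Step 3. Let $\mathcal R_0=(Id-\lambda_1\mathcal M)|_{\phi^\perp}$. Then $\mathcal R(k_+)=\mathcal R_0+O(k_1)$ and $\mathcal W(k_+)=i\Pi+O(k_1)$. Hence $F(k_+)=F_0+O(k_1)$, where
\[
F_0=a_\delta(\mathcal Q(0)\phi,\phi)-a_\delta(\mathcal R_0^{-1}P\Pi\phi,P\Pi\phi)
\]
is real and does not depend on $\tau$. Solving \eqref{scalar} for $k_+/k_1$, we get
\[
k_+/k_1=1-\tfrac i2bk_++\big(\tfrac18b^2-\tfrac12F_0\big)k_+^2+O(k_1^3).
\]
Iterating this identity gives \eqref{kexp} with $\alpha_\delta=b^2/8+F_0/2$. All the constants used so far are absolute.

Step 4. Let $\delta\to0$. By Lemma \ref{lemstatic}, $\mathcal R_0-Id$ tends to zero in norm and $b\to b_0=\Cp(D)/4\pi$. Also $a_\delta(P\Pi\phi)=b(1-b)$. Outside $B$ we have $V=\sum V_n^m|x|^{-n-1}Y_n^m$, with monopole term $\Cp(D)/(4\pi|x|)$. Integrating $V^2$ term by term shows that $I(D)$ exists and that
\[
a_\delta(\mathcal Q(0)V,V)=\int_{B\setminus D}V^2+\sum_{n\ge1,\,m}\frac{|V_n^m|^2}{2n-1}=I(D)+\frac{\Cp(D)^2}{4\pi}.
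\]
This quadratic form does not depend on $\delta$ and is continuous on $H$. Therefore $F_0\to I(D)/\Cp(D)+b_0^2$, which means that $\alpha_\delta\to\alpha(D)$.
\end{proof}

We can now state the main result. Write $k_M=v\omega_M$, so that $k_M^2$ is a fixed multiple of $\delta/\tau^2$.

\begin{thm}\label{main}
Let $D\subset\R^3$ be any bounded domain.
\begin{enumerate}
\item[(i)] Let $\delta\to0$ and $\delta/\tau^2\to0$, with no other relation between $\delta$ and $\tau$. Then a disk $|k|<r$ with $r/k_M\to\infty$ contains exactly two resonances, $\omega_+$ and $\omega_-=-\overline{\omega_+}$. They satisfy
\begin{align}
\operatorname{Re}\omega_\pm&=\pm\omega_M\Big[1-(1+o(1))\frac{E(\delta)}{2\Cp(D)}-(\alpha(D)+o(1))k_M^2\Big],\label{re}\\
\operatorname{Im}\omega_\pm&=-\gamma_M\Big[1-(1+o(1))\frac{2E(\delta)}{\Cp(D)}+O(k_M^2)\Big].\label{im}
\end{align}
In particular, both brackets tend to $1$.
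\item[(ii)] Let $\tau$ and $v$ be fixed. Then \eqref{classical} holds if and only if $T(D)<\infty$. More precisely,
\[
\omega_+-(\omega_M-i\gamma_M)=
\begin{cases}
-\omega_M\Big(\dfrac{T(D)\,\delta}{2\Cp(D)}+\alpha(D)k_M^2\Big)+o(\delta^{3/2}),&T(D)<\infty,\\[3mm]
-(1+o(1))\,\omega_M\dfrac{E(\delta)}{2\Cp(D)},&T(D)=\infty.
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lemstatic}, both $k_1^2/k_M^2$ and $4\pi b/\Cp(D)$ equal $1-(1+o(1))E/\Cp(D)$, and $k_2/k_1\to\infty$. So Lemma \ref{lemred} applies, and $r/k_M\to\infty$. Since $v\gamma_M=\Cp(D)k_M^2/8\pi$, the real and imaginary parts of \eqref{kexp} are \eqref{re} and \eqref{im}. Part (ii) follows from these two formulas, because $E(\delta)/\delta\to T(D)$ and $\gamma_M=O(\delta^{1/2}\omega_M)$.
\end{proof}

We add three remarks.

\begin{rmk}
Suppose that $D$ satisfies the Poincar\'e inequality $\int_D(w-\av w)^2\le CN(w)$. Then $\sigma\le C\delta$, so $r\ge c\min(1,1/\tau)$. For fixed $\tau$, the resonances $\omega_\pm$ are then the only ones in a fixed neighborhood of the origin.
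\end{rmk}

\begin{rmk}
If there is a bounded extension operator $H^1(D)\to H^1(\R^3)$, then $T(D)<\infty$. Indeed, the Poincar\'e inequality then holds, so $(w-\av w)|_D$ has an extension $w'$ with $\|w'\|^2\le CN(w)$. By \eqref{orth}, $\ell(w)=(V,w')$. Thus \eqref{classical} holds for Lipschitz domains and for the domains of Jones \cite{jones}, whose boundaries may be fractal.
\end{rmk}

\begin{rmk}
For a ball of radius one we have $T(D)=4\pi/5$, $I(D)=-4\pi$ and $\alpha(D)=1/8$. For fixed $\tau$ we obtain $\operatorname{Re}\omega_+=\omega_M(1-\delta/10-k_M^2/8+o(\delta))$. This agrees with the exact equation $1-\tau k\cot\tau k=\delta(1-ik)$.
\end{rmk}

\section{Bubbles with H\"older continuous boundaries}\label{sec3}

Let $0<s\le1$ and write $x=(x',x_3)$. We say that $D$ is of class $C^{0,s}$ if each boundary point has a neighborhood $O$ such that, in suitable orthonormal coordinates,
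\[
D\cap O=\Omega\cap O,\qquad \Omega=\{x_3<f(x')\},\qquad |f(x')-f(y')|\le K|x'-y'|^s.
\]
We take $K\ge1$. Note that
\begin{equation}\label{cone}
x\in\Omega\ \text{ and }\ y_3\ge K|y'|^s\quad\Longrightarrow\quad x-y\in\Omega.
\end{equation}
For a bounded domain with continuous boundary, $H^1(D)$ embeds compactly in $L^2(D)$ \cite[Theorem V.4.17]{EE}. So the Poincar\'e inequality holds.

The next lemma uses the translation argument of Savar\'e \cite{savare}. We write $u^y=u(\cdot-y)$.

\begin{lem}\label{lemtrans}
Let $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$, and put $\tilde V=\zeta V$. For small $y$,
\[
\|\tilde V^y-\tilde V\|^2\le C(|y_3|+|y'|^s).
\]
\end{lem}

\begin{proof}
First let $y_3\ge K|y'|^s$. By \eqref{cone}, $\psi=\zeta(V^y-V)$ vanishes in $D$. We have
\[
\nabla(V+\psi)=\zeta\nabla V^y+(1-\zeta)\nabla V+(V^y-V)\nabla\zeta,\qquad \|V^y-V\|_{L^2}\le|y|\,\|V\|.
\]
By \eqref{orth} and convexity,
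\[
\|\psi\|^2=\|V+\psi\|^2-\|V\|^2\le\int\zeta\big(|\nabla V^y|^2-|\nabla V|^2\big)+C|y|
=\int(\zeta^{-y}-\zeta)|\nabla V|^2+C|y|\le C|y|.
\]
Since $\tilde V^y-\tilde V=\psi+(\zeta^y-\zeta)V^y$, we get $\|\tilde V^y-\tilde V\|^2\le C|y|$. For a general $y$, put $t=|y_3|+K|y'|^s$ and apply this bound to $y+te_3$ and to $te_3$.
\end{proof}

\begin{thm}\label{holder}
Let $D$ be a bounded domain of class $C^{0,s}$, and let $\tau$ and $v$ be fixed. Then $E(\delta)$ is $O(\delta)$, $O(\delta\log^2\delta)$ and $O(\delta^{s/(2-2s)})$, respectively, in the three cases below, and
\[
\omega_\pm=\pm\omega_M-i\gamma_M+
\begin{cases}
O(\delta^{3/2}),&s>2/3,\\
O(\delta^{3/2}\log^2\delta),&s=2/3,\\
O(\delta^{1/(2-2s)}),&s<2/3.
\end{cases}
\]
\end{thm}

\begin{proof}
Step 1. Fix a small $t_0>0$ and put $t_j=2^{-j}t_0$. We claim that, for $\av w=0$ and all $J\ge0$,
\begin{equation}\label{claim}
|(V,w)|\le Ct_J^{1/2}\|w\|+CN(w)^{1/2}\sum_{j=0}^Jt_j^{3/2-1/s}.
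\end{equation}
Take a smooth partition of unity near $\overline D$. The piece supported inside $D$ contributes nothing, and neither does the part of $w$ that vanishes in $D$. So it suffices to estimate $(V,g)$ for $g=\chi w$ with $\chi\in C_c^\infty(O)$. The Sobolev and Poincar\'e inequalities give
\[
\|g\|\le C\|w\|,\qquad \|g\|_{H^1(\Omega)}\le CN(w)^{1/2}.
\]
Choose $\zeta=1$ near the support of $\chi$. For small $t_0$, every function paired with $V$ below is supported where $\zeta=1$. In these pairings we may replace $V$ by $\tilde V$.

Step 2. We use shifted averages, as in the extension theory for H\"older domains \cite{burenkov}. Let $\varphi_r$ be a standard mollifier supported in $|y|<r$. For $t\le t_0$ put $r=t^{1/s}$ and
\[
g_t(x)=\int g\big(x-(2K+4)te_3-y\big)\varphi_r(y)\,dy.
\]
Moving the translations onto $\tilde V$ and using Lemma \ref{lemtrans}, we get
\begin{equation}\label{last}
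|(V,g-g_t)|\le Ct^{1/2}\|w\|.
\end{equation}
Since $\int\nabla\varphi_r=0$, the same lemma gives
\begin{equation}\label{moll}
\|\tilde V-\tilde V*\varphi_r\|\le Ct^{1/2},\qquad \|\Delta(\tilde V*\varphi_r)\|_{L^2}\le Ct^{1/2}/r.
\end{equation}

Step 3. The function $G=g_{t/2}-g_t$ is an average of differences $g^{y_1}-g^{y_2}$ with $|y_1-y_2|\le Ct$. Every $y$ on the segment from $y_1$ to $y_2$ satisfies $|y'|\le r$ and $y_3\ge(K+1)t$. By \eqref{cone}, $x-y\in\Omega$ for all $x\in\Omega_t:=\Omega+te_3$. Hence
\[
\|G\|_{L^2(\Omega_t)}\le CtN(w)^{1/2},\qquad \|\nabla G\|_{L^2(\Omega_t)}\le CN(w)^{1/2}.
\]
The set $\Omega_t$ contains a $cr$-neighborhood of $\Omega$. So there is a Lipschitz cutoff $\eta$ that equals $1$ in $\Omega$, vanishes outside $\Omega_t$, and satisfies $|\nabla\eta|\le C/r$. By \eqref{orth}, \eqref{moll} and $r\le t$,
\begin{equation}\label{middle}
|(V,G)|=|(\tilde V,\eta G)|\le Ct^{1/2}\big(\|\eta G\|+r^{-1}\|\eta G\|_{L^2}\big)\le Ct^{3/2-1/s}N(w)^{1/2}.
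\end{equation}
The cutoff for $t=t_0$ also gives $|(V,g_{t_0})|\le CN(w)^{1/2}$. Adding this bound, \eqref{last} for $t=t_J$, and \eqref{middle} for $t=t_0,\dots,t_{J-1}$, we obtain \eqref{claim}.

Step 4. We have $\|w\|^2\le a_\delta(w)$ and $N(w)\le\delta a_\delta(w)$. So \eqref{Emax} and \eqref{claim} give
\[
E(\delta)\le Ct_J+C\delta\Big(\sum_{j=0}^Jt_j^{3/2-1/s}\Big)^2.
\]
Take $t_J$ comparable to $\delta$ if $s\ge2/3$, and comparable to $\delta^{s/(2-2s)}$ if $s<2/3$. This gives the bounds on $E$. The bounds on $\omega_\pm$ follow from Theorem \ref{main}, since $\frac12+\frac s{2-2s}=\frac1{2-2s}$.
\end{proof}

\section{Examples}\label{sec4}

We now show that the exponent $1/(2-2s)$ cannot be raised, that \eqref{classical} fails at $s=2/3$, and that no rate holds for all bubbles. Throughout, $\tau$ and $v$ are fixed and $U=1-V$. We no longer require $D\subset B$, which was only a choice of units.

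\subsection{A bubble with one cusp}

\begin{thm}\label{cusp}
Let $0<s<2/3$ and $D=\{-1<x_3<-|x'|^s\}$. This domain is of class $C^{0,s}$, and
\[
\omega_M-\operatorname{Re}\omega_+=\delta^{1/(2-2s)+o(1)}\qquad\text{as }\delta\to0.
\]
\end{thm}

\begin{proof}
Fix $0<\beta<1$, and let $\theta$ be the angle between $x$ and $e_3$. The Legendre function $P_\beta(\cos\theta)$ equals $1$ at $\theta=0$ and tends to $-\infty$ as $\theta\to\pi$. Let $\theta_\beta<\pi$ be its first zero. Then $h=|x|^\beta P_\beta(\cos\theta)$ is harmonic in the cone $\{\theta<\theta_\beta\}$ and vanishes on its boundary. In a small ball about the origin, the closed cone meets $\overline D$ only at $0$. Since $U$ is positive and harmonic outside $\overline D$, the maximum principle gives $U\ge ch$ in the truncated cone. Thus $U(ze_3)\ge cz^\beta$ for small $z>0$.

The domain contains the cylinder $\{|x'|<z^{1/s},\ -3z/2<x_3<-z\}$. By Lemma \ref{rod},
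\[
\mu(B(0,4z))\ge cz^{1+\beta}/|\log z|.
\]
Take $w=(2-|x|/4z)_+$ and $z=\delta^{s/(2-2s)}$. The volume of $D\cap B(0,8z)$ is $O(z^{1+2/s})$, so
\[
\ell(w)\ge cz^{1+\beta}/|\log z|,\qquad a_\delta(w)\le C(z+\delta^{-1}z^{2/s-1})\le Cz.
\]
Lemma \ref{lemE}(i) gives $E(\delta)\ge cz^{1+2\beta}/\log^2z$. As $\beta$ is arbitrary, this and Theorem \ref{holder} yield $E(\delta)=\delta^{s/(2-2s)+o(1)}$. In particular $T(D)=\infty$, and Theorem \ref{main}(ii) gives the result.
\end{proof}

For $s<1/2$ this shift is much larger than the width $\gamma_M$, which is of order $\delta$.

\subsection{A bubble with the critical exponent}

Let $O=\{|x'|<2,\ |x_3|<2\}$. Fix a smooth bounded convex domain $D_0$ with $D_0\cap O=\{x_3<0\}\cap O$. Let $\mathcal F$ be the set of continuous functions $f$ on $\R^2$ such that $|f|\le1$ and $f=0$ for $|x'|\ge1$. It is complete in the uniform metric. Put
\[
D_f=(D_0\setminus O)\cup\{x\in O:x_3<f(x')\},\qquad V_f=V_{D_f}.
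\]
Both $D_f$ and its exterior are connected. Let $Z=\{|x'|<1/2\}$. For smooth $f$ we define
\[
\Phi(f)=\int_{\{(x',f(x')):\,x'\in Z\}}|\nabla V_f|^2\nu_3\,dS,
\]
where $\nu$ is the outward normal and the gradient is taken from outside. Up to a factor, $\Phi(f)$ is the vertical electrostatic force on this part of the boundary.

\begin{lem}\label{lemcont}
The map $f\mapsto V_f$ is continuous from $\mathcal F$ to $H$. The quantities $T(D_f)$ and, for fixed $\delta$, $E(\delta)$ are lower semicontinuous in $f$. There are $\varepsilon_0\in(0,1)$ and $\Phi_0>0$ such that $\Phi(f)\ge\Phi_0$ for all smooth $f\in\mathcal F$ with $\sup|f|<\varepsilon_0$.
\end{lem}

\begin{proof}
Take $0\le\chi\in C_c^\infty(O)$ equal to $1$ on $\{|x'|\le1,\ |x_3|\le1\}$, and put $\Theta_\varepsilon(x)=x+\varepsilon\chi(x)e_3$. If $\varepsilon$ is small and $|g-f|\le\varepsilon$, then both $D_f$ and $D_g$ lie between $\Theta_{-\varepsilon}(D_f)$ and $\Theta_\varepsilon(D_f)$. By a change of variables, these two sets have capacity $\Cp(D_f)+O(\varepsilon)$. So \eqref{nested} gives $\|V_g-V_f\|^2=O(\varepsilon)$. For each $w\in H$, the quantities $2\ell(w)-N(w)$ and $2\ell(w)-a_\delta(w-\av wV)$ are therefore continuous in $f$. Their suprema are $T(D_f)$ and $E(\delta)$.

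Now take $\chi\in C_c^\infty(Z\times(-2,2))$ with $0\le\chi\le1$ and $\chi(0)=1$, and let $f$ be smooth. The field $|\nabla V_f|^2e_3-2\p_3V_f\nabla V_f$ is divergence free outside $\overline{D_f}$. This gives Rellich's identity, and hence
\[
\Phi(f)\ge\int_{\p D_f}\chi|\nabla V_f|^2\nu_3\,dS=\int_{\R^3}\big(|\nabla V_f|^2\p_3\chi-2\p_3V_f\,\nabla V_f\cdot\nabla\chi\big).
\]
The last integral is continuous in $f\in\mathcal F$. It is positive at $f=0$ by Hopf's lemma.
\end{proof}

The next lemma says that a forest of very small cusps raises $T$ by a fixed amount, however steep the surface on which it stands. The cusps are placed at the critical density for thin obstacles, which is familiar from homogenization \cite{CM}. Write $[f]$ for the H\"older seminorm of exponent $2/3$. We call $f$ \emph{admissible} if $f\in C_c^\infty(\{|x'|<1\})$, $\sup|f|<\varepsilon_0$ and $[f]<2$.

\begin{lem}\label{forest}
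There is $c_1>0$ with the following property. If $f$ is admissible and $T(D_f)>M$, then every neighborhood of $f$ in $\mathcal F$ contains an admissible $\tilde f$ with $T(D_{\tilde f})>M+c_1$.
\end{lem}

\begin{proof}
Write $D=D_f$. We let $t\to0$ and put $L=\log(1/t)$. In this proof $c$ and $C$ are absolute constants, whereas $O(\cdot)$ and $o(\cdot)$ may depend on $f$.

Step 1. We construct the forest. For $x'\in\overline Z$, let $\beta(x')=|\nabla V|\nu_3$ and $d\mathsf m=\nu_3^{-2}dx'$, both evaluated at $(x',f(x'))$. By Hopf's lemma $\beta$ has a positive minimum. Moreover, $\int_Z\beta^2d\mathsf m=\Phi:=\Phi(f)$. Choose
\[
J=\lfloor\eta\,\mathsf m(Z)L/t^2\rfloor
\]
independent random points $y_j\in Z$ with law $\mathsf m/\mathsf m(Z)$. The absolute constant $\eta$ will be fixed in Step 3. Put
\[
g(x')=\max_j\big(t-|x'-y_j|^{2/3}\big)_+,\qquad S_j=\{f(x')\le x_3<f(x')+t-|x'-y_j|^{2/3}\}.
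\]
Then $D^*:=D_{f+g}=D\cup\bigcup_jS_j$. We mark quantities associated with $D^*$ by a star. Let
\[
z_0=t^{11/10},\quad z_1=t^{21/20},\quad p_j=(y_j,f(y_j)+t),\quad q_j=p_j+z_0e_3,\quad \beta_j=\beta(y_j).
\]
Since $U$ is smooth up to $\p D$, at points within distance $O(t)$ of the tip $p_j$ we have
\begin{equation}\label{taylor}
U(x)=(1+o(1))\,\beta_j\,(x_3-f(x'))_+.
\end{equation}

We have $[g]\le1$ and $0\le g\le t$. Considering pairs of points at distance less than $t$ and at least $t$ separately, we find
\begin{equation}\label{semi}
[f+g]\le\max([f],1)+O(t^{1/3})<2.
\end{equation}

Step 2. We estimate the effect of the other cusps on the $j$th one. Let $D_j=D\cup\bigcup_{i\ne j}S_i$ and $\psi_j=V_{D_j}-V\ge0$. Put
\[
\xi_i(x)=U(x)\,\theta_1(|x'-y_i|)\,\theta_2(x_3-f(y_i)).
\]
Here $\theta_1$ equals $1$ on $[0,t^{3/2}]$, vanishes beyond $t^{5/4}$, and is affine in the logarithm in between. The function $\theta_2$ is piecewise affine, equals $1$ on $[-t,t]$, and vanishes outside $[-2t,2t]$. By \eqref{taylor}, $U\le3t\beta_i$ on the support of $\xi_i$. Since $\int_{\R^2}|\nabla\theta_1|^2=8\pi/L$, for small $t$ we have
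\[
\|\xi_i\|^2\le C\beta_i^2t^3/L+O(t^{7/2})\le C\beta_i^2t^3/L.
\]
The function $\max_{i\ne j}\xi_i$ vanishes in $D$, and its sum with $V$ equals $1$ in $D_j$. By \eqref{orth} and \eqref{nested}, $\|\psi_j\|^2\le\sum_i\|\xi_i\|^2$. As $\mathbb E\beta_i^2=\Phi/\mathsf m(Z)$, we obtain $\mathbb E\|\psi_j\|^2\le C\eta t\Phi$.

For small $t$, every $\psi\in H$ that vanishes in $D$ satisfies
\begin{equation}\label{layer}
\int_Z\psi(x',f(x')+t+z_0)^2\,d\mathsf m\le2t\|\psi\|^2.
\end{equation}
Indeed, write $(x',f(x')+t+z_0)=y+d\,\nu(y)$ with $y\in\p D$. Then $d=(1+o(1))t\nu_3$ and $d\mathsf m=(1+o(1))dS(y)/\nu_3$. Integrating the inequality $\psi(y+d\nu)^2\le d\int_0^d|\nabla\psi(y+\varrho\nu)|^2d\varrho$ gives \eqref{layer}.

The function $\psi_j$ is independent of the random point $y_j$. Hence \eqref{layer} gives
\begin{equation}\label{others}
\mathbb E\,\psi_j(q_j)^2\le C\eta\,t^2\Phi/\mathsf m(Z).
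\end{equation}

Step 3. We bound $u_j:=U^*(q_j)$ from below. Consider the superharmonic function
\[
\Lambda_j(x)=\int_0^{2t}\frac{d\varrho}{|x-p_j+\varrho e_3|}.
\]
Every point of $S_j$ lies at a depth between $0$ and $2t$ below $p_j$, and within distance $t^{3/2}$ of the axis. So $\Lambda_j\ge\int_0^t(\varrho^2+t^3)^{-1/2}d\varrho\ge L/2$ on $S_j$. On the other hand,
\[
\Lambda_j(q_j)=\log(1+2t/z_0)=(\tfrac1{10}+o(1))L.
\]
The function $V_{D_j}+(2/L)(\sup_{S_j}U)\Lambda_j$ is nonnegative, superharmonic, and at least $1$ in $D^*$. It therefore dominates $V^*$ (see Appendix \ref{appB}). With \eqref{taylor}, this gives
\[
u_j\ge U(q_j)-\psi_j(q_j)-(\tfrac15+o(1))t\beta_j\ge\tfrac34t\beta_j-\psi_j(q_j).
\]
Fix $\eta$ so that $C\eta\le1/16$ in \eqref{others}. By Minkowski's inequality, $\mathbb Eu_j^2\ge t^2\Phi/(4\mathsf m(Z))$.

Call $j$ \emph{isolated} if $|y_i-y_j|>t^{41/40}$ for all $i\ne j$. This fails with probability $O(Jt^{41/20})=o(1)$. In every case $0\le u_j\le U(q_j)=O(t)$. So the quantity
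\[
\Sigma=\frac1L\sum_{j\text{ isolated}}u_j^2
\]
is $O(1)$, and its expectation is at least $(\eta/4-o(1))\Phi$. For each small $t$ we fix points $y_j$ for which $\Sigma\ge\eta\Phi_0/5$.

Step 4. We construct a test function. Let $j$ be isolated. For small $t$, the ball $B(p_j,z_1)$ meets neither $D$ nor any other cusp, and these balls are disjoint. Denote the depth below $p_j$ by $d$. In this ball, $D^*$ contains the set $\{d>2|x'-y_j|^{2/3}\}$ and is contained in the set $\{d>\frac12|x'-y_j|^{2/3}\}$.

The second inclusion shows that $D^*\cap\p B(p_j,z)$ has area at most $Cz^3$ for $z\le z_1$. By the first inclusion, Lemma \ref{rod} applies at scale $z/4$, with radius $(z/8)^{3/2}$ and $x=q_j$. It gives
\[
\mu^*(B(p_j,z))\ge c\,u_jz/L,\qquad 4z_0\le z\le z_1.
\]
Define
\[
W(x)=\sum_{j\text{ isolated}}\frac{u_j}L\Big(\frac1{\max(|x-p_j|,4z_0)}-\frac1{z_1}\Big)_+.
\]
Since $\log(z_1/z_0)=L/20$, there are absolute constants $c_2,C_2>0$ such that
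\begin{align*}
\int W\,d\mu^*&=\sum_{j\text{ isolated}}\frac{u_j}L\int_{4z_0}^{z_1}\frac{\mu^*(B(p_j,z))}{z^2}\,dz\ge c_2\Sigma,\\
N^*(W)&\le C\sum_{j\text{ isolated}}\frac{u_j^2}{L^2}\int_{4z_0}^{z_1}\frac{dz}z\le C_2\Sigma.
\end{align*}
Moreover, $\int_{D^*}W=O(Jtz_1^3)=o(1)$, so $\ell^*(W)\ge c_2\Sigma-o(1)$.

Step 5. Fix $w\in C_c^\infty(\R^3)$, independent of $t$, with $2\ell(w)-N(w)>M$. By Lemma \ref{lemcont}, $\ell^*(w)\to\ell(w)$ and $N^*(w)\to N(w)$. Since $W$ vanishes in $D$,
\[
\Big|\int_{D^*}\nabla w\cdot\nabla W\Big|\le\sup|\nabla w|\,\Vol(D^*\setminus D)^{1/2}N^*(W)^{1/2}=o(1).
\]
Testing with $w+(c_2/C_2)W$, we find
\[
T(D^*)\ge2\ell(w)-N(w)+(c_2^2/C_2)\Sigma-o(1).
\]
For small $t$ this exceeds $M+c_1$, where $c_1=c_2^2\eta\Phi_0/(5C_2)$ does not depend on $f$. Finally, let $\tilde f$ be a mollification of $f+g$ at a sufficiently fine scale. It is admissible by \eqref{semi}, and $T(D_{\tilde f})>M+c_1$ by lower semicontinuity.
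\end{proof}

\begin{thm}\label{endpoint}
There is a bounded domain of class $C^{0,2/3}$ for which
\[
\delta^{-3/2}(\omega_M-\operatorname{Re}\omega_+)\to\infty\qquad\text{as }\delta\to0.
\]
Consequently, \eqref{classical} holds for all bubbles of class $C^{0,s}$ if and only if $s>2/3$.
\end{thm}

\begin{proof}
Start from $f_0=0$, for which $T(D_0)>0$. Lemmas \ref{lemcont} and \ref{forest} give nested closed balls $\mathcal B_j\subset\mathcal F$, with admissible centers $f_j$ and radii tending to zero, such that $T(D_f)>jc_1$ on $\mathcal B_j$. The limit $f$ of the $f_j$ satisfies $[f]\le2$ and $T(D_f)=\infty$. The first assertion follows from Theorem \ref{main}(ii) and Lemma \ref{lemE}(iii). The second follows from the first and Theorem \ref{holder}.
\end{proof}

\subsection{Arbitrarily slow convergence}

\begin{thm}
Let $\varepsilon(\delta)>0$ tend to zero as $\delta\to0$. There is a bounded domain with continuous boundary for which
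\[
\limsup_{\delta\to0}\frac{1-\operatorname{Re}\omega_+/\omega_M}{\varepsilon(\delta)}=\infty.
\]
\end{thm}

\begin{proof}
We may assume that $\varepsilon(\delta)\ge\delta$. Write $E_f$ for the function $E$ of the domain $D_f$. By Lemma \ref{lemcont}, the sets
\[
\mathcal U_j=\{f\in\mathcal F:E_f(\delta)>j\varepsilon(\delta)\text{ for some }\delta<1/j\}
\]
are open. By Baire's theorem and \eqref{re}, it suffices to show that they are dense.

Let $f\in\mathcal F$ with $\sup|f|<1$, and let $g\in\mathcal F$ be small, nonnegative and nonzero. Since $V_f<1$ outside $\overline{D_f}$, identity \eqref{nested} gives $d:=\Cp(D_{f+g})-\Cp(D_f)>0$. Fix $\delta<1/j$ with $j\varepsilon(\delta)<d$. Let $\theta_n:\R\to[0,1]$ be continuous and $1/n$-periodic, equal to $1$ near $0$, and nonzero on at most a fraction $1/n$ of each period. Put $f_n=f+\theta_n(x_1)g$.

The potentials $V_{f_n}$ are bounded in $H$. In any closed axis-parallel cube in $D_{f+g}$, they equal $1$ near the planes $x_1\in\mathbb Z/n$. So $1-V_{f_n}=O(1/n)$ in $L^2$ of the cube. Every weak limit therefore equals $1$ in $D_{f+g}$, and
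\[
\liminf_n\Cp(D_{f_n})\ge\Cp(D_{f+g}).
\]
On the other hand, $\Vol(D_{f_n}\setminus D_f)\to0$. Using $V_f/\av{V_f}$ as a test function, we see that the minimum in the definition of $E_{f_n}(\delta)$ is at most $\Cp(D_f)+o(1)$. Hence $\liminf_nE_{f_n}(\delta)\ge d$, and $f_n\in\mathcal U_j$ for large $n$.
\end{proof}

\section{Concluding remarks}\label{sec5}

We have shown that capacity and volume determine the frequency and the damping of every bubble to leading order. The roughness of the boundary affects the order of the remainder only through $E(\delta)$. The classical remainder is equivalent to the trace inequality \eqref{trace}, and its threshold in the H\"older scale is $s>2/3$. Two finer questions remain open here. One is the exact size of the worst remainder at $s=2/3$, which lies above $\delta^{3/2}$ and is at most of order $\delta^{3/2}\log^2\delta$. The other is the number of further resonances that tend to the origin when $D$ has no Poincar\'e inequality.

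\appendix

\section{The Dirichlet-to-Neumann map of the ball}\label{appA}

The outgoing Dirichlet-to-Neumann map on $\p B$ multiplies $Y_n^m$ by $kh_n'(k)/h_n(k)$, where $h_n=h_n^{(1)}$ is the spherical Hankel function.

\begin{lem}\label{lemDtN}
For $0<|k|<1/2$ we have $h_n(k)\ne0$ and
\[
kh_n'(k)/h_n(k)=-(n+1)+r_n(k),\qquad r_0(k)=ik.
\]
For $n\ge1$, the function $r_n(k)/k^2$ is holomorphic in $|k|<1/2$, has modulus at most $2$, and equals $1/(2n-1)$ at $k=0$.
\end{lem}

\begin{proof}
We have $h_{-1}=e^{ik}/k$ and $h_0=e^{ik}/(ik)$. The recurrence relations for $h_n$ give $r_n=kh_{n-1}/h_n$ and $kh_{n+1}/h_n=2n+1-r_n$. If $h_n\ne0$ and $|r_n|\le1/2$, it follows that $h_{n+1}\ne0$ and
\[
r_{n+1}=\frac{k^2}{2n+1-r_n},\qquad |r_{n+1}|\le2|k|^2\le\frac12.
\]
All the claims follow by induction.
\end{proof}

\section{Some facts from potential theory}\label{appB}

We recall some classical facts; see \cite{AG,landkof}. Let $G\subset\R^3$ be bounded and open. Then $V_G$ is the Newtonian potential of a positive measure $\mu_G$ on $\p G$, and we always use this representative. It satisfies $0\le V_G\le1$ and equals $1$ in $G$. It is the least nonnegative superharmonic function on $\R^3$ that is at least $1$ in $G$. Moreover, $(V_G,w)=\int w\,d\mu_G$ for compactly supported Lipschitz functions $w$. By \eqref{orth},
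\begin{equation}\label{nested}
\|V_{G'}-V_G\|^2=\Cp(G')-\Cp(G)\qquad\text{if }G\subset G'.
\end{equation}
The following estimate is a form of the usual argument behind Wiener's criterion.

\begin{lem}\label{rod}
Suppose that $G\cap B(p,2z)$ contains a circular cylinder of length $z/2$ and radius $r\le z/4$. Then, with an absolute constant $c>0$,
\[
\mu_G(B(p,4z))\ge\frac{c\,z\,(1-V_G(x))}{\log(z/r)}\qquad\text{for all }x\in B(p,2z).
\]
\end{lem}

\begin{proof}
In $B(p,4z)$, the Riesz decomposition gives $1-V_G=h-\mathcal G\mu_G$. Here $\mathcal G\mu_G$ is the Green potential in this ball, and $h\ge1-V_G\ge0$ is harmonic. By Harnack's inequality, $h\ge c(1-V_G(x))$ in $B(p,2z)$. On the cylinder we have $V_G=1$, and hence $\mathcal G\mu_G=h$. Average this identity over the cylinder. The Green function is at most $1/(4\pi|\xi-y|)$, and for every $y$ the average of $1/|\xi-y|$ over $\xi$ in the cylinder is at most $Cz^{-1}\log(z/r)$. Therefore
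\[
c(1-V_G(x))\le Cz^{-1}\log(z/r)\,\mu_G(B(p,4z)).\qedhere
\]
\end{proof}

\end{document}
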